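\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\pex}{pex}
\DeclareMathOperator{\pdrop}{pdrop}
\DeclareMathOperator{\ear}{ear}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\pcyc}{pcyc}
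\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\fmax}{fmax}
\DeclareMathOperator{\pval}{pval}
\DeclareMathOperator{\rw}{rw}

\begin{document}

\title[Special descents, excedances and cycles]
{Joint distributions of special kinds of descents, excedances and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Mao and Zeng found a J-fraction that counts permutations by excedances, fixed points and any two of the statistics $\pex$, $\ear$ and $\pcyc$. We refine their four-variable polynomials by descents of type 2 and foremaxima, and express the generating function through a quotient of two Appell series. This gives the joint distribution of the three statistics $\des_2$, $\pex$ and $\pcyc$ of Baril and Kirgizov. When pure excedances are not counted, the quotient becomes a five-variable continued fraction, and both conjectures recently proved by Ding and Yan follow from it by specialization. We also determine the joint distribution of $\exc$, $\fix$, $\pex$ and $\pcyc$ with the entire set of records.
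\end{abstract}

\subjclass[2020]{05A05, 05A15, 05A19, 33C65}
\keywords{Permutation statistic, descent of type 2, pure excedance, cycle, record, continued fraction, Appell series}

\maketitle

\section{Introduction}

Descents and excedances have the same distribution on the set $\Sym_n$ of permutations of $[n]=\{1,\dots,n\}$, given by the Eulerian polynomials. Baril and Kirgizov \cite{BK21} discovered a similar coincidence among certain restricted descents, excedances and cycles. For $\sigma\in\Sym_n$, an index $i\in[n]$ is
\begin{itemize}
\item a \emph{descent} if $i<n$ and $\sigma(i)>\sigma(i+1)$;
\item an \emph{excedance}, a \emph{drop} or a \emph{fixed point} if $\sigma(i)>i$, $\sigma(i)<i$ or $\sigma(i)=i$, respectively;
\item a \emph{record} if $\sigma(j)<\sigma(i)$ for all $j<i$, and an \emph{antirecord} if $\sigma(j)>\sigma(i)$ for all $j>i$;
\item a \emph{descent of type 2} if it is a record and a descent, and a \emph{foremaximum} if it is a record and not a descent;
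\item a \emph{pure excedance} if it is an excedance and $\sigma(j)\notin[i,\sigma(i)]$ for all $j<i$;
\item a \emph{pure drop} if it is a drop and $\sigma(j)\notin[\sigma(i),i]$ for all $j>i$;
\item a \emph{cycle valley} if $\sigma^{-1}(i)>i<\sigma(i)$, and a \emph{cycle peak} if $\sigma^{-1}(i)<i>\sigma(i)$;
\item an \emph{ear} if it is a cycle peak and an antirecord.
\end{itemize}
We write $\des$, $\exc$, $\fix$, $\des_2$, $\fmax$, $\pex$, $\pdrop$ and $\ear$ for the numbers of indices of the corresponding kinds, $\cyc$ for the number of cycles, and $\pcyc=\cyc-\fix$. For example, the records of $\sigma=3\,5\,1\,4\,7\,2\,6\,8=(1\,3)(2\,5\,7\,6)(4)(8)$ are the descents $2,5$ of type 2 and the foremaxima $1,8$. Its only pure excedance is $1$, its ears are $3$ and $7$, and $\pcyc\sigma=2$.

The result of \cite{BK21} is that $\des_2$, $\pex$ and $\pcyc$ are equidistributed on $\Sym_n$. Joint distributions were then studied by means of continued fractions of the form
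\begin{equation}\label{eq:J}
\cfrac{1}{1-\gamma_0z-\cfrac{\beta_1z^2}{1-\gamma_1z-\cfrac{\beta_2z^2}{1-\gamma_2z-\cdots}}}\,,
\end{equation}
which are called J-fractions when $\gamma_n$ and $\beta_n$ do not depend on $z$; see \cite{Fl80}. Let $A_n(t,\lambda,y,w)$ be the coefficient of $z^n$ in \eqref{eq:J} for
\begin{equation}\label{eq:HMZcoef}
\gamma_n=w+n(t+1),\qquad \beta_n=t(\lambda+n-1)(y+n-1).
\end{equation}
The main theorem of Han, Mao and Zeng, derived from the master J-fractions of Sokal and Zeng \cite{SZ22}, reads as follows.

\begin{theorem}[\cite{HMZ21}]\label{thm:HMZ}
For each choice of $(\mathrm{st}_1,\mathrm{st}_2)$ among $(\pex,\ear)$, $(\pcyc,\ear)$ and $(\pcyc,\pex)$,
\[
A_n(t,\lambda,y,w)=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\mathrm{st}_1\sigma}y^{\mathrm{st}_2\sigma}w^{\fix\sigma}.
\]
\end{theorem}

Descents of type 2 are absent from this theorem. Their interaction with the cyclic statistics was the subject of two conjectures, one in \cite{BK21} and one in \cite{HMZ21}. Ding and Yan recently proved both, the second in a stronger form.

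\begin{theorem}[\cite{DY26}]\label{thm:DY}
The following hold on $\Sym_n$.
\begin{enumerate}
\item[a)] The pairs $(\des_2,\cyc)$ and $(\pex,\cyc)$ are equidistributed.
\item[b)] The pairs $(\des_2,\ear)$, $(\des_2,\pdrop)$ and $(\des_2,\pcyc)$ have the same distribution, and it is symmetric.
\end{enumerate}
\end{theorem}

The proof of b) is bijective. As far as we know, no formula has been given for the distribution in b), nor for that of $(\des_2,\pex)$ or $(\des_2,\exc)$. In this paper we compute the joint distribution of $\des_2$ with all four statistics $\exc$, $\pcyc$, $\pex$ and $\fix$, and then replace $\des_2$ by the whole set of records.

\subsection{Main results}

Define
\begin{equation}\label{eq:defA}
\cA_n=\cA_n(t,\lambda,y,w;x,u)=\sum_{\sigma\in\Sym_n}
t^{\exc\sigma}\lambda^{\pcyc\sigma}y^{\pex\sigma}w^{\fix\sigma}x^{\des_2\sigma}u^{\fmax\sigma}.
\end{equation}
For $x=u=1$ this is the polynomial of Theorem~\ref{thm:HMZ}. Throughout, $(a)_n=a(a+1)\cdots(a+n-1)$ and
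\begin{equation}\label{eq:pq}
\begin{gathered}
\eps=(x-u)z,\qquad p=1+(t-1)\eps,\qquad q=1+t\eps,\\
\theta_k=w+k-t(\lambda+y+k-1).
\end{gathered}
\end{equation}
For $i,j\ge0$ put
\begin{equation}\label{eq:T}
T_{i,j}=\frac{(\lambda)_{i+j}\,(y-1)_j}{i!\,j!}\;
\prod_{k=0}^{i-1}\frac{x+kp}{q}\;\prod_{k=1}^{i+j}\frac{tz}{1-\theta_kz}.
\end{equation}
This is a formal power series in $z$ divisible by $z^{i+j}$, and $T_{0,0}=1$.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:main}
\sum_{n\ge0}\cA_n(t,\lambda,y,w;x,u)\,z^n
=\left(1-uwz-yz\,\frac{\sum_{i,j\ge0}i\,T_{i,j}}{\sum_{i,j\ge0}T_{i,j}}\right)^{-1}.
\end{equation}
The same formula holds if $\pcyc$ is replaced by $\ear$ or by $\pdrop$ in \eqref{eq:defA}.
\end{theorem}

\begin{rem}
Term by term, $\sum T_{i,j}$ is the Appell series
\[
F_1\Bigl(\lambda;\ \frac xp,\ y-1;\ \frac{1-\theta_1z}{(t-1)z};\ \frac{tp}{(t-1)q},\ \frac{t}{t-1}\Bigr),
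\]
and $\sum iT_{i,j}$ is $T_{1,0}$ times a contiguous series. For $x=u=1$ the two arguments coincide and we get a quotient of Gauss series, of the kind known from the associated Meixner polynomials \cite{ILV88}. For $t=y=1$, a logarithmic derivative is what one expects from the bijection of Ossona de Mendez and Rosenstiehl between indecomposable permutations and rooted hypermaps; see Cori \cite{Co09}.
\end{rem}

When pure excedances are not counted, the quotient in \eqref{eq:main} is again a continued fraction. Its coefficients are now linear in $z$.

\begin{theorem}\label{thm:cf}
The series $\sum_{n\ge0}\cA_n(t,\lambda,1,w;x,u)z^n$ equals \eqref{eq:J} with $\gamma_0=uw$ and, for $n\ge1$,
\begin{equation}\label{eq:cf}
\begin{aligned}
\gamma_n&=w+n+t\bigl(u+(n-1)p\bigr)+t(w-\lambda)\eps,\\
\beta_n&=t(\lambda+n-1)\bigl(x+(n-1)p\bigr).
\end{aligned}
\end{equation}
\end{theorem}

Since $p=1$ when $t=1$, we obtain the following special case.

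\begin{corollary}\label{cor:t1}
The generating function of $\sum_{\sigma\in\Sym_n}\lambda^{\pcyc\sigma}w^{\fix\sigma}x^{\des_2\sigma}u^{\fmax\sigma}$ is \eqref{eq:J} with $\gamma_0=uw$ and, for $n\geq1$,
\[
\gamma_n=u+w+2n-1-(x-u)(\lambda-w)z,\qquad \beta_n=(\lambda+n-1)(x+n-1).
\]
In particular it is invariant under $(x,u)\leftrightarrow(\lambda,w)$. Here too $\pcyc$ may be replaced by $\ear$ or $\pdrop$.
\end{corollary}

This corollary contains both parts of Theorem~\ref{thm:DY}. The case $u=w=1$ gives b). For $u=1$ and $w=\lambda$ the coefficients are those of $A_n(1,\lambda,x,\lambda)$, which gives a) by Theorem~\ref{thm:HMZ}.

\begin{rem}
For $u=w=1$, rewrite the series of Corollary~\ref{cor:t1} as a J-fraction with coefficients $\gamma'_n,\beta'_n$. Then $\beta'_2=2(\lambda+x)$ and $\beta'_2\gamma'_2=5(\lambda+1)(x+1)$, so $\gamma_2'$ is not a polynomial. Hence our formulas are not polynomial specializations of the master J-fractions of \cite{SZ22} or of Deb \cite{De23}.
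\end{rem}

\begin{rem}
Theorem~\ref{thm:cf} also shows how Theorem~\ref{thm:DY}\,a) fails when excedances are counted. For $u=1$ and $w=\lambda$, the coefficients \eqref{eq:cf} become those of $A_n(t,\lambda,x,\lambda)$ on replacing $p=1+(t-1)(x-1)z$ by $1$. Thus $\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\cyc\sigma}(x^{\des_2\sigma}-x^{\pex\sigma})$ is zero for $n\le4$ and equals $t^2(t-1)\lambda(\lambda+1)x(x-1)$ for $n=5$.
\end{rem}

A record $i$ is a descent exactly when $i<n$ and $i+1$ is not a record. So $\des_2$ and $\fmax$ depend only on the set of records, and our last main result keeps this set in full. Let $\sfa,\sfb,\sfc$ be noncommuting letters. The \emph{record word} $\rw(\sigma)$ has $i$th letter $\sfa$ if $i$ is a record and a cycle valley, $\sfc$ if $i$ is any other record, and $\sfb$ if $i$ is not a record. In the example above, $\rw(\sigma)=\sfa\sfa\sfb\sfb\sfc\sfb\sfb\sfc$.

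We work in the ring $\mathbb{Q}[\lambda,w][[t]]\langle\!\langle\sfa,\sfb,\sfc\rangle\!\rangle$, which has no zero divisors. For integers $y\ge1$ and $r\ge0$ define
\begin{gather*}
\kappa_r(\alpha,m)=[s^r]\,\frac{(s-1)^m}{(1-ts)^{\alpha}},\qquad
\nu_r=w+2-y-t(\lambda+1)+r(1-t),\\
\bG_r=\bigl(1-\nu_r\sfb-t(\sfc-\sfa)\bigr)^{-1},\qquad
\bP_0=1,\qquad \bP_{r+1}=\bP_r\bigl(1+(1-t)\bG_r\sfa\bigr),
\end{gather*}
and
\begin{align*}
\mathbf Y&=\sum_{r\ge0}\bP_r\bigl(\kappa_r(\lambda,y-1)+(1-t)(y-1)\kappa_r(\lambda,y-2)\,\bG_r\sfb\bigr),\\
\mathbf Z&=\lambda(1-t)\sum_{r\ge0}\kappa_r(\lambda+1,y-1)\,\bP_r\bG_r\sfb .
\end{align*}
Both sums converge $t$-adically, because $t^{r-m}$ divides $\kappa_r(\alpha,m)$ for $r\ge m\ge0$.

\begin{theorem}\label{thm:word}
For every positive integer $y$ the equation $\mathbf Y\bff=\mathbf Z$ has a unique solution $\bff$, and
\begin{equation}\label{eq:word}
\sum_{n\ge0}\sum_{\sigma\in\Sym_n}
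t^{\exc\sigma}\lambda^{\pcyc\sigma}y^{\pex\sigma}w^{\fix\sigma}\rw(\sigma)
=(1-w\sfc-ty\,\sfa\bff)^{-1}.
\end{equation}
Again $\pcyc$ may be replaced by $\ear$ or $\pdrop$.
\end{theorem}

The coefficient of each word on the left is a polynomial in $y$, so the theorem determines it for all $y$. Reversal followed by complementation turns record cycle valleys into ears, preserves $\pcyc$ and $\fix$, and changes $\exc$ into $n-\exc-\fix$. Hence \eqref{eq:word} refines all three sums in Theorem~\ref{thm:HMZ}.

Section~\ref{sec:paths} recalls the path encoding that we need. Theorems~\ref{thm:main}, \ref{thm:cf} and \ref{thm:word} are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:linear} we express $\cA_n$ by linear statistics. Section~\ref{sec:conclusion} shows that counting $\pex$, $\ear$ and $\pcyc$ simultaneously would solve a problem of Stanley.

\subsection{Permutations as weighted Motzkin paths}\label{sec:paths}

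The material of this subsection is essentially known. The encoding is that of Foata and Zeilberger \cite{FZ90}. The observation that exactly one choice closes a cycle is used by Poznanovi\'c \cite{Po12} for matchings, and by Deb \cite{De23} and Ding and Yan \cite[Section~4]{DY26} for permutations. We include the proofs.

The \emph{type} of $\sigma\in\Sym_n$ is the word $\omega_1\cdots\omega_n$ in which $\omega_i$ is $U$ for a cycle valley, $D$ for a cycle peak, $L^+$ for any other excedance, $L^-$ for any other drop, and $L^0$ for a fixed point. Read $U$ as an up step, $D$ as a down step and the other letters as level steps. We obtain a Motzkin path whose height after $i$ steps is
\[
h_i=\#\{j\le i:\sigma(j)>i\}.
\]

Fix a Motzkin path $\omega$ in these five letters. Let $E$, $E'$, $F$, $F'$ be the sets of positions of the letters in $\{U,L^+\}$, $\{D,L^+\}$, $\{D,L^-\}$, $\{U,L^-\}$, respectively. Each permutation of type $\omega$ is produced exactly once by the following procedure.
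\begin{itemize}
\item Put $\sigma(i)=i$ if $\omega_i=L^0$.
\item For $i\in E$ in decreasing order, choose $\sigma(i)$ among the unused elements of $E'$ larger than $i$.
\item For $i\in F$ in increasing order, choose $\sigma(i)$ among the unused elements of $F'$ smaller than $i$.
\end{itemize}
We call the elements available for $\sigma(i)$ the \emph{candidates} of $i$.

\begin{lemma}\label{lem:choices}
The following statements hold, whatever the earlier choices.
\begin{enumerate}
\item[a)] An index $i\in E$ has $h_i$ candidates. It is a record if and only if the largest is chosen. It is a pure excedance if and only if $\omega_i=U$ and the smallest is chosen.
\item[b)] An index $i\in F$ has $h_{i-1}$ candidates. Consider any one of the properties ``$i$ is an ear'', ``$i$ is a pure drop'' and ``$i$ is the maximum of its cycle''. Exactly one candidate gives this property if $\omega_i=D$, and none does if $\omega_i=L^-$.
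\item[c)] A drop is never a record. A fixed point $i$ is a record if and only if $h_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The elements of $E'$ already used are all larger than $i$. So the number of candidates is $\#\{j\in E':j>i\}-\#\{j\in E:j>i\}=h_i$. The candidates not chosen are exactly the values $\sigma(j)>i$ with $j<i$. Moreover, $\sigma(j)=i$ for some $j<i$ if and only if $\omega_i=L^+$. Both criteria follow.

b) In the same way there are $h_{i-1}$ candidates, and those not chosen are the values $\sigma(j)<i$ with $j>i$. If $\omega_i=L^-$, then $\sigma^{-1}(i)>i$, which excludes all three properties. Let $\omega_i=D$. Then $i$ is an ear exactly when the smallest candidate is chosen, and a pure drop exactly when the largest is chosen.

At this stage $\sigma(j)$ is known for all $j<i$. Start from $i$ and pass to the preimage as long as that preimage is smaller than $i$. Since $\omega_i=D$, we stop at some $m<i$. No $j<i$ is mapped to $m$, so $m$ is neither fixed nor in $E'$, and it is an unused element of $F'$. If $\sigma(i)=m$, the cycle of $i$ consists of the elements visited, and $i$ is its maximum. Otherwise this cycle contains $\sigma^{-1}(m)>i$.

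c) A record $i$ satisfies $\sigma(i)\ge i$. The second assertion follows from the formula for $h_i$.
\end{proof}

Now consider Motzkin paths whose steps carry a letter and a weight according to the following table. A dash means that the step is not allowed.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
\text{step}&\text{letter}&\text{from height }0&\text{from height }h\ge1\\ \hline
\text{record, up}&\sfa&ty&t\\
\text{record, level}&\sfc&w&t\\
\text{nonrecord, up}&\sfb&-&t(y+h-1)\\
\text{nonrecord, level}&\sfb&-&w+h+t(h-1)\\
\text{nonrecord, down}&\sfb&-&\lambda+h-1
\end{array}
\end{equation}

\begin{lemma}\label{lem:paths}
The sum of $t^{\exc\sigma}\lambda^{\pcyc\sigma}y^{\pex\sigma}w^{\fix\sigma}$ over the permutations with a given record word is the total weight of the Motzkin paths that spell this word. The same holds with $\ear$ or $\pdrop$ in place of $\pcyc$.
\end{lemma}

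\begin{proof}
Sum over the choices in Lemma~\ref{lem:choices}. A letter $U$ starting at height $h\ge1$ has $h+1$ candidates. One gives a record, a different one gives a pure excedance, and $h-1$ give neither. At height $0$ the only candidate gives both. A letter $L^+$ at height $h\ge1$ has one record choice and $h-1$ others. The letters $L^-$, $L^0$ and $D$ starting at height $h$ contribute $h$, $w$ and $\lambda+h-1$. Finally, $L^+$ and $L^-$ have no candidates at height $0$.
\end{proof}

The last column of \eqref{eq:table} is described by two operators on sequences. For $h\ge1$ let
\begin{equation}\label{eq:RN}
\begin{aligned}
(Rf)_h&=t(f_{h+1}+f_h),\\
(Nf)_h&=t(y+h-1)f_{h+1}+\bigl(w+h+t(h-1)\bigr)f_h+(\lambda+h-1)f_{h-1}.
\end{aligned}
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

The statistic $\des_2$ couples consecutive steps of the path, so Flajolet's theorem \cite{Fl80} does not apply. We instead write down a linear system and solve it by a formal version of Laplace's method for recurrences with linear coefficients.

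Give every step an extra factor $z$. Give every record step a further factor $x$ if it is followed by a nonrecord step, and $u$ otherwise. By Lemma~\ref{lem:paths}, the total weight of all Motzkin paths is then $\sum\cA_nz^n$, for each of the three meanings of $\lambda$.

For $h\ge1$ let $f_h$ be the total weight of the paths that start at height $h$ and stop at their first visit to height $0$, and let $f_0=1$. Let $g_h$ be the same sum with one more factor, equal to $u$ if the first step is a record step and to $x$ if it is not.

Every step from height $0$ is a record step. So a level step at height $0$ has weight $uwz$, and cutting a path at its visits to height $0$ gives
\begin{equation}\label{eq:cut}
\sum_{n\ge0}\cA_nz^n=\frac{1}{1-uwz-tyz\,g_1}.
\end{equation}
Removing the first step of a path gives, for $h\ge1$,
\[
f_h=z(Rg)_h+z(Nf)_h,\qquad g_h=uz(Rg)_h+xz(Nf)_h.
\]
The right-hand sides are multiples of $z$. Hence, once $f_0$ is given, this system has only one solution in $\Lambda=\mathbb Q[t,\lambda,y,w,x,u][[z]]$. It is equivalent to
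\begin{subequations}\label{eq:system}
\begin{align}
f_h&=z(Rg)_h+z(Nf)_h,\label{eq:sys1}\\
xf_h&=g_h+\eps(Rg)_h.\label{eq:sys2}
\end{align}
\end{subequations}

Define a $\Lambda$-linear map $\cL:\Lambda[[s]]\to\Lambda$ by
\[
\cL\Bigl(\sum_{n\ge0}\varphi_ns^n\Bigr)=\sum_{n\ge0}\varphi_nm_n,
\qquad m_n=\prod_{k=1}^n\frac{(\lambda+k-1)z}{1-\theta_kz}.
\]
The sum converges because $z^n$ divides $m_n$. Put
\[
\partial=\bigl(1+(1-t)s\bigr)\frac{d}{ds},\qquad
\cD\varphi=\partial\varphi+\Bigl(\frac{\lambda-1}{s}+w-t(\lambda+y-1)\Bigr)\varphi .
\]

\begin{lemma}\label{lem:L}
For every $\varphi\in s\Lambda[[s]]$ we have $\cL(\varphi)=z\,\cL(\cD\varphi)$.
\end{lemma}

\begin{proof}
For $n\ge1$ we have $\cD s^n=(\lambda+n-1)s^{n-1}+\theta_ns^n$ and $m_n=z(\lambda+n-1)m_{n-1}+z\theta_nm_n$.
\end{proof}

Next introduce the following elements of $\Lambda[[s]]$:
\begin{gather*}
K=\sum_{i\ge0}\frac{(ts)^i}{i!}\prod_{k=0}^{i-1}\frac{x+kp}{q},\qquad
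W=(1-ts)^{1-y}K,\\
B=\frac{s}{1-ts},\qquad C=\frac{x(1-ts)}{q-pts}.
\end{gather*}
Comparing coefficients of $s^i$ shows that
\begin{equation}\label{eq:K}
(q-pts)\,\frac{dK}{ds}=txK .
\end{equation}

\begin{lemma}\label{lem:solution}
The sequences $\tilde f_h=\cL(B^hW)$, $h\ge0$, and $\tilde g_h=\cL(B^hCW)$, $h\ge1$, satisfy \eqref{eq:system}.
\end{lemma}

\begin{proof}
We have
\[
1+B=\frac{1+(1-t)s}{1-ts},\qquad 1+tB=\frac1{1-ts},\qquad \frac1s=\frac1B+t .
\]
By \eqref{eq:pq}, the first identity gives $1+\eps t(1+B)=(q-pts)/(1-ts)$. Therefore $C+\eps t(1+B)C=x$. Multiplying by $B^hW$ and applying $\cL$, we get \eqref{eq:sys2}.

The same identities and \eqref{eq:K} give
\[
\partial B=(1+B)(1+tB),\qquad \frac{\partial W}{W}=t(y-1)(1+B)+t(1+B)C .
\]
Hence, for $h\ge1$,
\begin{align*}
\frac{\cD(B^hW)}{B^hW}
&=h\Bigl(\frac1B+1+t+tB\Bigr)+t(y-1)(1+B)+t(1+B)C\\
&\qquad+(\lambda-1)\Bigl(\frac1B+t\Bigr)+w-t(\lambda+y-1)\\
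&=t(1+B)C+t(y+h-1)B+\bigl(w+h+t(h-1)\bigr)+\frac{\lambda+h-1}{B}.
\end{align*}
Comparison with \eqref{eq:RN} shows that $\cL(\cD(B^hW))=(R\tilde g)_h+(N\tilde f)_h$. Since $s$ divides $B^hW$, Lemma~\ref{lem:L} yields \eqref{eq:sys1}.
\end{proof}

Expanding $(1-ts)^{1-y}=\sum_j(y-1)_j(ts)^j/j!$, we find $\tilde f_0=\cL(W)=\sum T_{i,j}$, which is invertible in $\Lambda$. By uniqueness, $g_1=\tilde g_1/\tilde f_0$. Finally, \eqref{eq:K} gives $tBCK=s\,dK/ds$, so
\begin{equation}\label{eq:g1}
t\tilde g_1=\cL\Bigl((1-ts)^{1-y}\,s\frac{dK}{ds}\Bigr)=\sum_{i,j\ge0}i\,T_{i,j}.
\end{equation}
Substitution in \eqref{eq:cut} proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:cf}}

Let $y=1$, so that $W=K$. We obtain a three-term recurrence by applying $\cL$ to the powers of a different series. Put
\[
V=\frac{s}{q-pts},\qquad H_n=\cL(V^nK)\quad(n\ge0).
\]
From \eqref{eq:pq} we have $1-pt=(1-t)q$, and therefore
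\[
1+V=\frac{q\bigl(1+(1-t)s\bigr)}{q-pts},\qquad 1+ptV=\frac{q}{q-pts},\qquad \frac qs=\frac1V+pt .
\]
It follows that $q\,\partial V=(1+V)(1+ptV)$ and, by \eqref{eq:K}, that $q\,\partial K=tx(1+V)K$. For $n\geq1$ we obtain
\[
\frac{q\,\cD(V^nK)}{V^nK}=\frac{\lambda+n-1}{V}+e_n+t(x+np)V,
\]
where
\[
e_n=n(1+pt)+tx+(\lambda-1)pt+q(w-t\lambda).
\]
Since $q-p=\eps$ and $q=1+t\eps$, we have $e_n=\gamma_n+t(x-u)$ with $\gamma_n$ as in \eqref{eq:cf}. Thus $q-ze_n=1-\gamma_nz$, and Lemma~\ref{lem:L} gives
\begin{equation}\label{eq:H}
(1-\gamma_nz)H_n=(\lambda+n-1)zH_{n-1}+t(x+np)zH_{n+1}\qquad(n\ge1).
\end{equation}

We have $H_n=(\lambda)_nz^n+O(z^{n+1})$. So
\[
J_n=t\bigl(x+(n-1)p\bigr)z\,\frac{H_n}{H_{n-1}}
\]
is a power series over $\mathbb Q(t,\lambda,w,x,u)$ divisible by $z^2$. Equation \eqref{eq:H} says that
\[
J_n=\frac{\beta_nz^2}{1-\gamma_nz-J_{n+1}} .
\]
Since $s\,dK/ds=txVK$, equation \eqref{eq:g1} gives $tzg_1=txzH_1/H_0=J_1$. The theorem now follows from \eqref{eq:cut} by iteration.\qed

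\subsection{Proof of Theorem~\ref{thm:word}}

We return to the weights and letters of \eqref{eq:table}, without extra factors. For $h\ge1$ let $\bff_h$ be the weighted sum of the words spelled by the paths that start at height $h$ and stop at their first visit to height $0$, and let $\bff_0=1$. By Lemma~\ref{lem:paths}, equation \eqref{eq:word} holds with $\bff=\bff_1$. It remains to prove that $\mathbf Y\bff_1=\mathbf Z$ and that $\mathbf Y\ne0$.

Removing the first step of a path gives
\begin{equation}\label{eq:ncsys}
\bff_h=\sfa(R\bff)_h+t(\sfc-\sfa)\bff_h+\sfb(N\bff)_h\qquad(h\ge1).
\end{equation}
We shall sum these equations against the series
\[
M_h(s)=\frac{t^{h-1}(s-1)^{h+y-2}}{(1-ts)^{h+\lambda}}\qquad(h\ge0),
\]
which are, up to normalization, generating functions of Meixner polynomials. The series $M_0$ will occur only in the product $tM_0$. We have
\[
\frac{tM_{h-1}}{M_h}=\frac{(1-t)s}{s-1}-1,\qquad
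\frac{M_{h+1}}{M_h}=\frac{(1-t)ts}{1-ts}-t,\qquad
\frac{M_h'}{M_h}=\frac{h+y-2}{s-1}+\frac{(h+\lambda)t}{1-ts}.
\]
For $h\ge1$ these formulas imply
\begin{subequations}
\begin{align}
t(y+h-2)M_{h-1}+\bigl(w+h+t(h-1)\bigr)M_h&+(\lambda+h)M_{h+1}\notag\\
&=\nu_0M_h+(1-t)sM_h',\label{eq:M1}\\
t(s-1)(M_h+M_{h-1})&=(1-t)M_h.\label{eq:M2}
\end{align}
\end{subequations}

Let $s$ commute with the letters, and put
\[
\Phi=\sum_{h\ge1}M_h\bff_h=\sum_{r\ge0}\phi_rs^r,\qquad
\Psi=\sum_{h\ge1}M_h(R\bff)_h=\sum_{r\ge0}\psi_rs^r .
\]
All words in $\bff_h$ have length at least $h$, so each word receives finitely many contributions. Collecting the terms in each $\bff_h$ and using \eqref{eq:M1} and \eqref{eq:M2}, we get
\begin{subequations}
\begin{align}
\sum_{h\ge1}M_h(N\bff)_h&=\nu_0\Phi+(1-t)s\Phi'-(y-1)\,tM_0\,\bff_1+\lambda M_1,\label{eq:sumN}\\
(s-1)\Psi&=(1-t)\Phi-(s-1)\,tM_0\,\bff_1 .\label{eq:sumR}
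\end{align}
\end{subequations}
Multiply \eqref{eq:ncsys} by $M_h$, sum over $h\ge1$, and extract the coefficient of $s^r$. By \eqref{eq:sumN} and the definition of $\bG_r$, the result is
\[
\phi_r=\bG_r\Bigl(\sfa\psi_r-(y-1)\kappa_r(\lambda,y-2)\,\sfb\bff_1+\lambda\kappa_r(\lambda+1,y-1)\,\sfb\Bigr).
\]
With $\psi_{-1}=0$, the coefficient of $s^r$ in \eqref{eq:sumR} gives
\[
\psi_{r-1}-\psi_r=(1-t)\phi_r-\kappa_r(\lambda,y-1)\bff_1 .
\]
We eliminate $\phi_r$ and multiply on the left by $\bP_r$:
\begin{align*}
\bP_r\psi_{r-1}-\bP_{r+1}\psi_r
&=\lambda(1-t)\kappa_r(\lambda+1,y-1)\,\bP_r\bG_r\sfb\\
&\quad-\bP_r\bigl(\kappa_r(\lambda,y-1)+(1-t)(y-1)\kappa_r(\lambda,y-2)\,\bG_r\sfb\bigr)\bff_1 .
\end{align*}
The sum of the left-hand sides for $0\le r\le m$ is $-\bP_{m+1}\psi_m$. For $h\geq1$ the factor $(s-1)^{h+y-2}$ is a polynomial, since $y$ is a positive integer. Hence for $m\ge y-1$ the coefficient $[s^m]M_h$ is divisible by $t^{(h-1)+m-(h+y-2)}=t^{m-y+1}$, and so is $\psi_m$. Letting $m\to\infty$, we obtain $0=\mathbf Z-\mathbf Y\bff_1$.

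Finally, set $\sfb=0$ and $\sfc=\sfa$. Then $\bG_r=1$, and $\mathbf Y$ becomes
\[
\sum_{r\ge0}\kappa_r(\lambda,y-1)\bigl(1+(1-t)\sfa\bigr)^r
=(1-t)^{y-1-\lambda}\,\sfa^{y-1}(1-t\sfa)^{-\lambda}\neq0 .
\]
Thus $\mathbf Y\ne0$, and the solution of $\mathbf Y\bff=\mathbf Z$ is unique.\qed

\section{An interpretation by linear statistics}\label{sec:linear}

Put $\sigma(0)=0$ and $\sigma(n+1)=\infty$. A letter $v=\sigma(i)$ is a \emph{valley} if both its neighbours are larger, and a \emph{peak} if both are smaller. Otherwise it is a \emph{double ascent} or a \emph{double descent}, according as $\sigma(i+1)>v$ or $\sigma(i+1)<v$. Following \cite{HMZ21}, a valley $v=\sigma(i)$ is \emph{pure} if there is no $j<i$ with $\sigma(j)>v>\sigma(j+1)$, and $\pval\sigma$ is the number of pure valleys.

Ding and Yan \cite[Section~3]{DY26} composed the encodings of \cite{FZ90} and \cite{FV79} to carry $(\ear,\des_2)$ to the pair $(\des_2\sigma,\des_2\sigma^{-1})$. Their idea extends to all six statistics.

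\begin{theorem}\label{thm:linear}
We have
\[
\cA_n=\sum_{\sigma\in\Sym_n}
t^{\,n-\des\sigma-\fmax\sigma}\lambda^{\des_2\sigma}y^{\pval\sigma}w^{\fmax\sigma}
x^{\des_2\sigma^{-1}}u^{\fmax\sigma^{-1}} .
\]
\end{theorem}

\begin{proof}
We use the bijection of Fran\c{c}on and Viennot \cite{FV79}. For $0\le v\le n$, replace each maximal factor of letters larger than $v$ in $\sigma(1)\cdots\sigma(n)\infty$ by a slot $\diamond$. In passing from $v-1$ to $v$, one slot is replaced by ${\diamond}v{\diamond}$, $v{\diamond}$, ${\diamond}v$ or $v$, according as $v$ is a valley, a double ascent, a double descent or a peak. The last slot admits only the first two replacements. Permutations correspond bijectively to the sequences of $n$ such replacements that start from $\diamond$ and end with a single slot. Call the number of slots minus one the height.

The letter $v$ is a pure valley if and only if it is a valley placed in the first slot. Likewise, $\sigma^{-1}(v)$ is a foremaximum (resp.\ a descent of type 2) if and only if $v$ is a double ascent (resp.\ a peak) placed in the first slot. The exponent of $t$ counts all valleys, together with the double ascents not placed in the first slot. Finally, $v$ is a record of $\sigma^{-1}$ if and only if no smaller letter lies to its right in $\sigma$, that is, if and only if it is placed in the last slot. Call such a step a record step.

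At height $0$ the first slot is also the last, which gives record steps of weights $ty$ and $w$. At height $h\ge1$ the last slot gives an up step and a level step, each of weight $t$. The other $h$ slots give total weight $t(y+h-1)$ for valleys, $w+t(h-1)$ for double ascents, $h$ for double descents and $\lambda+h-1$ for peaks. These are the weights \eqref{eq:table}. Since $\des_2\sigma^{-1}$ and $\fmax\sigma^{-1}$ depend only on the set of records of $\sigma^{-1}$, the result follows from Lemma~\ref{lem:paths}.
\end{proof}

Thus Theorem~\ref{thm:cf} also gives the joint distribution of $\des\sigma$, $\des_2\sigma$ and $\des_2\sigma^{-1}$. For $t=y=1$, the map $\sigma\mapsto\sigma^{-1}$ explains the symmetry in Corollary~\ref{cor:t1}; this is the mechanism behind the involution of \cite{DY26}.

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:HMZ} treats $\pex$, $\ear$ and $\pcyc$ two at a time, and we have not determined the distribution of this triple. The next result indicates the difficulty. Let $\Sym_m(312)$ be the set of permutations of $[m]$ that avoid the pattern $312$.

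\begin{proposition}
For $m\ge1$,
\[
\sum_{\substack{\sigma\in\Sym_{2m}\\ \pex\sigma=\ear\sigma=m}}\lambda^{\pcyc\sigma}
=\sum_{\pi\in\Sym_m(312)}\lambda^{\cyc\pi}.
\]
Moreover, the distribution of $(\pex,\ear,\pcyc)$ on $\Sym_6$ is not symmetric.
\end{proposition}

\begin{proof}
If $\sigma\in\Sym_{2m}$ and $\pex\sigma=m$, then the type of $\sigma$ is a Dyck path. Let $v_1<\dots<v_m$ and $d_1<\dots<d_m$ be the positions of its up and down steps. By Lemma~\ref{lem:choices}, each Dyck path is the type of exactly one $\sigma$ with $\pex\sigma=\ear\sigma=m$, obtained by always choosing the smallest candidate. This $\sigma$ sends $d_k$ to $v_k$, and it sends $v_k$ to the down step $d_{\rho(k)}$ matched with it as a parenthesis.

Read up steps as pushes and down steps as pops. Then $\rho^{-1}$ is the output of a stack with input $1,\dots,m$, and this is a bijection from Dyck paths onto $\Sym_m(312)$ \cite[Section~2.2.1]{Kn68}. Since $\sigma^2(v_k)=v_{\rho(k)}$, we have $\pcyc\sigma=\cyc\rho^{-1}$. This proves the identity.

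For $m=3$ the only cyclic element of $\Sym_3(312)$ is $231$, so $(\pex,\ear,\pcyc)$ takes the value $(3,3,1)$ once on $\Sym_6$. It takes the value $(3,1,3)$ on both $654321$ and $632541$.
\end{proof}

The coefficient of $\lambda$ in this identity is the number of cyclic permutations of $[m]$ avoiding $312$. Stanley asked for this number in 2007 (see \cite{BC18}), and to our knowledge no formula is known.

We end with two questions. Is there a version of Theorem~\ref{thm:word} in which $y$ is an indeterminate, as it is in Theorem~\ref{thm:main}? Can the distribution of $(\des_2,\ear,\pcyc)$ be given in closed form?

\begin{thebibliography}{99}

\bibitem{BK21} J.-L. Baril and S. Kirgizov, \emph{Transformation \`a la Foata for special kinds of descents and excedances}, arXiv:2101.01928.

\bibitem{BC18} M. B\'ona and M. Cory, \emph{Cyclic permutations avoiding pairs of patterns of length three}, arXiv:1805.05196.

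\bibitem{Co09} R. Cori, \emph{Indecomposable permutations, hypermaps and labeled Dyck paths}, J. Combin. Theory Ser. A 116 (2009), 1326--1343.

\bibitem{De23} B. Deb, \emph{Continued fractions using a Laguerre digraph interpretation of the Foata--Zeilberger bijection and its variants}, arXiv:2304.14487.

\bibitem{DY26} T. Ding and S. H. F. Yan, \emph{On two conjectures concerning special kinds of descents on permutations}, arXiv:2608.15521.

\bibitem{Fl80} P. Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. 32 (1980), 125--161.

\bibitem{FZ90} D. Foata and D. Zeilberger, \emph{Denert's permutation statistic is indeed Euler--Mahonian}, Stud. Appl. Math. 83 (1990), 31--59.

\bibitem{FV79} J. Fran\c{c}on and G. Viennot, \emph{Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete Math. 28 (1979), 21--35.

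\bibitem{HMZ21} B. Han, J. Mao and J. Zeng, \emph{Equidistributions around special kinds of descents and excedances}, arXiv:2103.13092.

\bibitem{ILV88} M. E. H. Ismail, J. Letessier and G. Valent, \emph{Linear birth and death models and associated Laguerre and Meixner polynomials}, J. Approx. Theory 55 (1988), 337--348.

\bibitem{Kn68} D. E. Knuth, \emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}, Addison-Wesley, 1968.

\bibitem{Po12} S. Poznanovi\'c, \emph{Cycles and sorting index for matchings and restricted permutations}, arXiv:1206.1301.

\bibitem{SZ22} A. D. Sokal and J. Zeng, \emph{Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions}, Adv. in Appl. Math. 138 (2022), 102341.

\end{thebibliography}

\end{document}
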